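\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Endo}{\mathcal{E}}
\newcommand{\orbI}{\mathcal{I}}
\newcommand{\Trans}{\mathcal{T}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Vram}{V_{\mathrm{ram}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
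\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stabilizing the metaplectic trace formula\\ with regular classes only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.-W.\ Li's stabilization of the Arthur--Selberg trace formula for metaplectic groups, for arbitrary test functions. Only regular semisimple classes are compared. The cancellation of singularities is replaced by an almost periodicity argument, in which a test function is translated to infinity at one auxiliary place. The restriction to regular classes is removed at the end by means of Jacquet modules. The metaplectic weighted fundamental lemma is not assumed: the case that we need comes out of the induction.
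\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & \textbf{11F72}, 11F27, 11F70 \\
\textbf{Keywords} & stable trace formula, metaplectic group, weighted orbital integral
\end{tabular}}

\tableofcontents

\section{Introduction}
Fix a number field $F$ with adèle ring $\A$, a nontrivial character $\psi$ of $\A/F$, and a symplectic $F$-space $W$ of dimension $2n$ with a symplectic basis. Put $G=\Sp(W)$ and let
\[ 1\to\mu_8\to\tilde G\to G(\A)\to 1 \]
be Weil's metaplectic covering. Its invariant trace formula was established in \cite{Li14b}, and its theory of endoscopy in \cite{Li11}, after work of Adams and Renard over $\R$. The elliptic endoscopic data $\mathbf G^!$ correspond to ordered pairs $(n',n'')$ with sum $n$, and the endoscopic group is the split group $G^!=\SO(2n'+1)\times\SO(2n''+1)$.

Li stabilized the elliptic terms in \cite{Li15} and the whole formula in \cite{Li21}. The latter work follows the route of Arthur \cite{Ar02,Ar03} and M\oe glin--Waldspurger \cite{MW16}, and it is the only proof that we know of. Our purpose is to reach the same theorems by a much shorter route.

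\subsection{The theorems}
Let $\Vram$ consist of the Archimedean places, the dyadic places, and the places where the lattice spanned by the basis is not self-dual for $\psi$. For a finite set $V\supset\Vram$, the invariant trace formula is an identity of genuine distributions on $\tilde G_V$,
\[ I_{\geom}=I_{\mathrm{spec}}=\sum_{t\geq0}I_t,\qquad I_t=\sum_{\|\Im\nu\|=t}I_\nu , \]
where $\nu$ runs over Archimedean infinitesimal characters. The discrete part of $I_t$ is
\begin{equation}\label{eqn:Idisc}
I_{\disc,t}(f)=\sum_L|W(L)|^{-1}\sum_{y\in W(L)_{\mathrm{reg}}}|\det(1-y\mid\fa_L)|^{-1}\Tr\big(M_P(y)\,\mathcal I_{P,t}(f)\big).
\end{equation}
Here $L$ runs over conjugacy classes of Levi subgroups, $\mathcal I_{P,t}$ is induced from the part of height $t$ of the genuine discrete spectrum of $\tilde L$, and $f$ is extended by units outside $V$. It is a sum of pieces $I_{\disc,\nu,c}$, where $c=c^V$ is a family of Satake parameters outside $V$.

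Each of these distributions $I_\star$ has a stable counterpart $S^{G^!}_\star$ on $G^!$, in which one collects the parameters of $G^!$ lying over $\star$. Write $f^{G^!}$ for the transfer of $f$, and $\iota(\tilde G,G^!)=2^{-b}$ where $b$ is the number of nontrivial factors of $G^!$. Put
\[ I^\Endo_\star(f)=\sum_{\mathbf G^!}\iota(\tilde G,G^!)\,S^{G^!}_\star(f^{G^!}). \]
The two main theorems of \cite{Li21} are the following.

\begin{theorem}\label{thm:spec}
For every finite $V\supset\Vram$ and every $\nu$, we have $I_\nu=I^\Endo_\nu$ on $\tilde G_V$. Hence $I_t=I_t^\Endo$ for all $t$, and $I_{\mathrm{spec}}=I^\Endo_{\mathrm{spec}}$.
\end{theorem}

\begin{theorem}\label{thm:disc}
For every finite $V\supset\Vram$, every $\nu$ and every $c$, we have $I_{\disc,\nu,c}=I^\Endo_{\disc,\nu,c}$ on $\tilde G_V$. Hence $I_{\disc,\nu}=I^\Endo_{\disc,\nu}$ and $I_{\disc,t}=I^\Endo_{\disc,t}$.
\end{theorem}

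The same statements follow for groups of metaplectic type, that is, for products of a metaplectic group with general linear groups. Indeed, all the distributions in this article are continuous tensor products over the factors, and on a general linear factor the invariant and stable objects coincide.

\subsection{Strategy of the proof}
For a Levi subgroup $M$, let $\epsilon_M$ be the difference between the endoscopic and the invariant weighted orbital integrals. Most of \cite{Li21} is devoted to two tasks. One is the comparison of singular classes, which involves germs, unipotent coefficients and nonstandard endoscopy. The other is the cancellation of singularities: one shows that $\epsilon_M$ is the orbital integral of a function on $\tilde M$, in order to insert that function into the trace formula of $\tilde M$. This involves Shalika germs, differential equations, jump relations and a $K$-finiteness theorem.

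We carry out neither task. Three devices take their place.
\begin{enumerate}
\item \emph{Regular test functions.} If $f$ has regular support at $n+1$ finite places, only regular classes occur on the geometric sides. Such functions still detect unramified representations, through their Jacquet modules. So it is enough to compare the discrete parts for these $f$.

\item \emph{Translation to infinity.} At an auxiliary place we use a function induced from a supercuspidal function on $\tilde M$, translated by the $k$-th power of a central element of $\tilde M$. The difference of the spectral sides is almost periodic in $k$. The difference of the geometric sides has a bounded number of terms, and we arrange that they tend to zero. Both therefore vanish. Only a pointwise bound on $\epsilon_M$ is used.

\item \emph{Correction terms on Levi subgroups.} The induction also needs the matching of weighted characters. We deduce it from $\epsilon_M=0$ by solving a triangular system, whose solution turns out to have compact support. No comparison of Archimedean normalizing factors is required.
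\end{enumerate}

Several ideas are borrowed. The combinatorics of \S\ref{sec:local-theorems}, the reduction to the discrete part in \S\ref{sec:spectral-side}, and the plan of proving that $\epsilon_M$ is a multiplication operator and then applying the local trace formula are Arthur's \cite{Ar99a,Ar02,Ar03}, and were adapted to $\tilde G$ in \cite{Li21}. Lemma \ref{lem:real} is Li's argument. We include proofs of these steps. Regular test functions go back to Flicker and Kazhdan \cite{FK86,Fl88}. The second device is a form of the opposition between discrete and continuous spectra in \cite{JL70}; we have not seen it used to bypass the cancellation of singularities. The third is in the spirit of Labesse's noninvariant comparison \cite{Lab95}.

We take as given the invariant trace formula and the ordinary endoscopic transfer for $\tilde G$, together with the stable theory for the linear groups $G^!$, without which $I^\Endo_\star$ is not defined. All of this is assumed in \cite{Li21} as well. The theory for linear groups rests on the weighted fundamental lemmas of \cite{CL12,HD26}. We use no result proved in \cite{Li21}, and we do not use the metaplectic weighted fundamental lemma of \cite{Li12a}. On the other hand, we do not recover the term by term matching of singular classes, an intermediate result of \cite{Li21}.

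\subsection{Structure of this article}
The results that we quote are listed in \S\ref{sec:prelim}. In \S\ref{sec:local-theorems} we state two local theorems and set up an induction on $n$. The two sides of the global trace formula are simplified in \S\ref{sec:global}. The heart of the proof is \S\ref{sec:translation}. The local theorems are proved in \S\ref{sec:LTF} and \S\ref{sec:local-spectral}, and the global ones in \S\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and states the known results to be used. None of them compares a weighted object on $\tilde G$ with one on an endoscopic group.

\subsection{Notation}
The letter $H$ denotes a product of general linear and split odd special orthogonal groups. This class contains the Levi subgroups and the elliptic endoscopic groups of its members. We use Arthur's symbols $\Lev(M)$, $W(M)$, $A_M$, $\fa_M$, $H_M$ and $d_M(L_1,L_2)$. Recall that $d_M(L_1,L_2)\neq0$ exactly when $\fa_M^G=\fa_M^{L_1}\oplus\fa_M^{L_2}$. The spaces $\fa_M$ carry the metrics induced by the standard one on $\R^n$. An unqualified sum over Levi subgroups is a sum over their conjugacy classes. We omit tildes in subscripts and superscripts, and we omit the superscript $G$.

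Test functions are smooth, compactly supported, $K$-finite, and anti-genuine on coverings. They are regarded as measures. The spaces of their normalized orbital and stable orbital integrals are $\orbI$ and $S\orbI$. The subscripts $\cusp$ and $\ac$ indicate cuspidal functions and functions of almost compact support, and $f\mapsto f_M$ is parabolic descent. Corresponding tori carry corresponding measures. Globally we use Tamagawa measures, and $\tau(\cdot)$ is the volume of $(\cdot)(F)\backslash(\cdot)(\A)^1$.

A Levi subgroup of $G$ and its covering have the form
\[ M=\prod_{j=1}^l\GL(n_j)\times\Sp(2m),\qquad \tilde M=\prod_{j=1}^l\GL(n_j)\times\Mp(2m). \]
The group $W(M)$ permutes and dualizes the general linear factors. The dual group is $\tilde M^\vee=\prod_j\GL(n_j,\CC)\times\Sp(2m,\CC)$, and $Z_M$ will denote its \emph{connected} center. An elliptic endoscopic datum $\mathbf M^!$ is a conjugacy class of elements $s^\flat\in\Sp(2m,\CC)$ of square one, and the centralizer of $s^\flat$ in $\tilde M^\vee$ is the dual group $\hat M^!$ of $M^!$. Put $\iota(\tilde M,M^!)=(Z(\hat M^!):Z_M)^{-1}$, which equals $\tau(M)/\tau(M^!)$. We call $\delta\in M^!$ \emph{regular} if the corresponding stable class of $M$ is regular semisimple in $G$.

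For $L\in\Lev(M)$, let $\Endo_{\mathbf M^!}(L)$ be the set of $s\in s^\flat Z_M/Z_L$ whose centralizer in $\tilde L^\vee$ has connected center $Z_L$. Such an $s$ is a choice of a sign for each factor $\GL(n_j)$ lying in the symplectic factor of $L$. It defines an elliptic datum $\mathbf L^![s]$, whose group has $M^!$ as a Levi subgroup. It also defines a central element $z[s]$ of $M^!$, equal to the chosen signs on these factors and to $1$ on the others. Translation by $z[s]$ is written $x\mapsto x[s]$. Put
\[ i(s)=\iota(\tilde L,L^![s])/\iota(\tilde M,M^!). \]
Since $Z(\hat M^!)=Z_M\,Z(\hat L^![s])$, the number $i(s)^{-1}$ is the degree of the isogeny
\begin{equation}\label{eqn:isogeny}
Z_M/Z_L\to Z(\hat M^!)/Z(\hat L^![s]).
\end{equation}

\subsection{Transfer}
Except in the last part of (T4), we work over a completion of $F$.
\begin{description}
\item[(T1)] The formula $f^{L^!}(\delta)=\sum_\gamma\Delta(\delta,\gamma)f_L(\gamma)$ defines a map $\orbI(\tilde L)\to S\orbI(L^!)$. Outside $\Vram$ it is given on spherical functions by the inclusion $\hat L^!\subset\tilde L^\vee$. At Archimedean places it respects infinitesimal characters. See \cite{Li11,Luo18} and \cite[\S7]{Li19}.

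\item[(T2)] For $s\in\Endo_{\mathbf M^!}(L)$ one has $(f^{L^![s]})_{M^!}(\delta[s])=(f_M)^{M^!}(\delta)$; see \cite[Theorem 3.4.6]{Li19}. We write $f^{M^!}(\delta)$ for this number.

\item[(T3)] The trace Paley--Wiener theorem \cite[\S3]{Li14b} gives
\[ \orbI(\tilde G)=\bigoplus_M\orbI_{\cusp}(\tilde M)^{W(M)}, \]
where the $M$-component of $f$ records its values on the characters induced from elliptic tempered characters of $\tilde M$. The same holds for $\orbI(H)$ and $S\orbI(H)$. At finite places, transfer from $\tilde G$ or from $H$ is computed component by component \cite{Li19,Ar96}. At all places, the dual $\Trans$ of the transfer takes stable virtual characters to virtual characters, and tempered ones to tempered ones. In the bases of standard characters its matrix has finitely many nonzero entries in each row and column \cite{Li19}. Stable virtual characters are spanned by twists of tempered ones and by those induced from proper Levi subgroups \cite[IV.2.8, XI.3.1]{MW16}.

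\item[(T4)] Over a regular elliptic stable class of $M$, the transfer factors form an invertible matrix, indexed by the pairs $(\mathbf M^!,\delta)$ and by the conjugacy classes. For anti-genuine functions on the regular elliptic classes of $\tilde M$,
\[ \langle A_1,A_2\rangle:=\int\overline{A_1}A_2\,d\gamma=\sum_{\mathbf M^!}\iota(\tilde M,M^!)\int\overline{A_1^{M^!}}A_2^{M^!}\,d\delta , \]
with the measures that occur in the local trace formulas \cite[\S5.2]{Li19}. Over a regular elliptic stable class of $M(F)$, and for an anti-genuine function $A$ supported on finitely many adelic classes,
\[ \sum_\gamma\tau(M_\gamma)A(\gamma)=\tau(M)\sum_{(\mathbf M^!,\delta)}A^{M^!}(\delta), \]
where $\gamma$ and $\delta$ are rational. This is the regular case of \cite[\S5]{Li15}.
\end{description}

For $\varphi\in\orbI_{\cusp}(\tilde M)$, let $[\varphi]\in\orbI(\tilde G)$ be the function whose $M$-component is $\sum_{y\in W(M)}y\varphi$ and whose other components vanish. Thus $[\varphi]_M=\sum_y y\varphi$, and $[\varphi]_L=0$ unless $L$ contains a conjugate of $M$. For $a\in A_M$ put $\varphi_a=\varphi(a^{-1}\cdot)$.

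\subsection{Local distributions}
An \emph{argument} $x$ on a Levi subgroup $M$ is of one of two kinds. A geometric argument is a linear combination of regular classes. A spectral argument is a triple $(\pi,\mu,X)$, where $\pi$ is a virtual character, $X$ lies in the image of $H_M$, and $\mu\in\fa_M^*$ is generic, meaning that it avoids a locally finite family of hyperplanes. On linear groups, arguments are taken to be stable.

Let $J_M(x,f)$ be the weighted orbital integral in the first case. In the second case, let it be
\begin{equation}\label{eqn:contour}
\int_{\Re\lambda=\mu}\mathsf m(\lambda)e^{-\lambda(X)}\,d\lambda ,
\end{equation}
where $\mathsf m(\lambda)=J_M(\pi_\lambda,f)$ is the canonically normalized weighted character. At a finite place $\lambda$ is taken modulo periods. The tempered weighted characters define maps $\phi_L$ with values in $\orbI_{\ac}(\tilde L)$, and the invariant distributions are determined by
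\begin{equation}\label{eqn:JI}
J_M(x,f)=\sum_{L\in\Lev(M)}I^L_M(x,\phi_L(f)).
\end{equation}
Their stable counterparts on $H$ are written $S^H_M(x,f)$.

\begin{description}
\item[(L1)] These distributions are continuous on the regular set, invariant under Weyl groups, and compatible with central translations. On a proper Levi subgroup they vanish when $\pi$ is tempered and $\mu$ is small. They are also defined over several places at once, and satisfy the descent and splitting formulas
\begin{align*}
I_{L_1}(x^{L_1},f)&=\sum_{L_2\in\Lev(M)}d_M(L_1,L_2)\,I^{L_2}_M(x,f_{L_2}),\\
I_M(x_1x_2,f_1f_2)&=\sum_{L_1,L_2\in\Lev(M)}d_M(L_1,L_2)\,I^{L_1}_M(x_1,f_{1,L_1})\,I^{L_2}_M(x_2,f_{2,L_2}).
\end{align*}
Here $x^{L_1}$ is the induced argument. In the spectral case, the right-hand sides are integrated over the points $X$ that project, or add up, to the one on the left. The same formulas hold for $S^H$, with $d_M$ divided by $k^H(L_1,L_2)=(Z(\hat L_1)\cap Z(\hat L_2):Z(\hat H))$. See \cite{Ar88,Ar99a}, \cite[\S4]{Li14b} and \cite[VI.4, X.4]{MW16}.\footnote{Only unitary $\pi$ are written out in \cite{Li14b}. For general $\pi$ we use Arthur's definition, as \cite{Li21} does. The properties listed here come from the calculus of $(G,M)$-families and from the properties of intertwining operators in \cite[\S\S2--3]{Li12b}.}

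\item[(L2)] There is $p$ such that, for all $N$ and all regular $\gamma$ elliptic in $M$,
\[ |I_M(\gamma,f)|\leq C_{f,N}\,\big(1+\big|\log|D(\gamma)|\big|\big)^p\,(1+\|H_M(\gamma)\|)^{-N}, \]
where $D$ is the Weyl discriminant. This is \cite[(5.7)]{Ar94}, and it passes to $S^H_M$ through the recursive definition. On coverings it follows in the same way from \eqref{eqn:JI}, since $|J_M(\gamma,f)|\leq J_M(\gamma,|f|)$ and $\phi_L$ is continuous on Schwartz spaces \cite[Théorème 5.7.2]{Li12b}.

\item[(L3)] The local trace formula \cite[Théorème 5.8.6]{Li12b} says that
\[ \sum_M\frac{(-1)^{\dim\fa_M}}{|W(M)|}\int_{\mathrm{ell}}\sum_{L_1,L_2\in\Lev(M)}d_M(L_1,L_2)\,\overline{I_M^{L_1}(\gamma,f_{1,L_1})}\,I_M^{L_2}(\gamma,f_{2,L_2})\,d\gamma \]
equals a discrete sum of products of tempered characters. For fixed $f_1$ it is therefore a finite linear combination of tempered characters evaluated at $f_2$. The stable version holds for semisimple $H$, with $S$, $d_M/k^H$ and stable tempered characters; see \cite[\S6]{Ar03} and \cite[X.3]{MW16}.

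\item[(L4)] There are linear maps $\theta^H_M:S\orbI(H)\to S\orbI_{\ac}(M)$, with $\theta^H_H$ the identity, such that
\[ C^H_M(x,h):=\sum_{L\in\Lev^H(M)}S^L_M(x,\theta^H_L(h)) \]
has the following two properties, which $J_M(x,f)$ also has. As a function of a regular class, it vanishes when $H_M$ is large. For tempered $\pi$, it has the form \eqref{eqn:contour}, with a meromorphic function $\mathsf m$ that does not depend on $(\mu,X)$ and is integrable on the contours. These are the objects ${}^cS\theta$ and ${}^cS$ of \cite[VIII.2, VIII.4.1, IX.6, X.4.3]{MW16}.
\end{description}

Fix a finite set $V_1\supset\Vram$, large enough for the geometric sides of the stable trace formulas of all $H$ of rank at most $n$. Outside $V_1$ we have the weighted orbital integrals $\mathsf r^L_M(\gamma)$ of the unit element, and their stable counterparts $\mathsf s^H_M(\delta)$. They have the formal properties in (L1), for central translations by units, and they vanish unless all eigenvalues are units. We treat them together with the other distributions, by introducing a \emph{symbol} $\one_v$ for $v\notin V_1$ and setting
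\[ I^L_M(\gamma,\one_v):=\mathsf r^L_M(\gamma),\qquad S^H_M(\delta,\one_v):=\mathsf s^H_M(\delta). \]
The descents and transfers of $\one_v$ are declared to be $\one_v$. For $L=M$ these are the orbital integrals of the unit, so that $\one_v^{M^!}(\delta)$ is unambiguous by (T1). Products of symbols and test functions are evaluated by the splitting formula.

\subsection{Global trace formulas}
The references here are \cite[\S\S5--6]{Li14b} for $\tilde G$, and \cite{Ar02,Ar03} and \cite[VI.5, VII.2--3, X.5]{MW16} for $H$.
\begin{description}
\item[(G1)] For $V\supset V_1$, $I_{\geom}(f)$ is a finite sum of terms $I_L(A,f)$. Each $A$ is an invariant distribution on $\tilde L_V$, supported on elements whose semisimple part comes from a single rational stable class, and the splitting formula applies to these terms. The regular classes contribute
\[ \sum_M|W(M)|^{-1}\sum_\gamma\tau(M_\gamma)\sum_{L\in\Lev(M)}\mathsf r^L_M(\gamma^V)\,I_L(\gamma_V^L,f), \]
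where $\gamma$ runs over the regular elliptic classes of $M(F)$. The same holds for $S^H_{\geom}$ and its strongly regular stable classes, with $\tau(M),\mathsf s,S$ in place of $\tau(M_\gamma),\mathsf r,I$.

\item[(G2)] For $V\supset\Vram$, view $\pi_{M,c}=I^M_{\disc,\nu,c}$ as a formal combination of characters of $\tilde M_V$. Then
\[ I_\nu(f)=\sum_M|W(M)|^{-1}\sum_c\sum_{L\in\Lev(M)}\int_{i\fa_M^{L,*}}\mathsf r^L_M(c_\lambda)\,I_L\big((\pi_{M,c})_\lambda^L,\mu,0,f\big)\,d\lambda , \]
for any small generic $\mu\in\fa_L^*$. The factors $\mathsf r^L_M(c_\lambda)$ are built from unramified normalizing factors. The same holds for $S^H_\nu$, with $S_{\disc},\mathsf s,S$. The constituents have unitary automorphic central characters, and only finitely many have a given $\nu$ and a given level.

\item[(G3)] For fixed $f$, the $\nu$ that occur form a closed discrete subset of Arthur's set $\mathfrak h_u^*(r)$ of Hermitian points with $\|\Re\nu\|\leq r$, for some $r$. There are $C,\kappa>0$ such that
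\[ \sum_{t>T}|I_t(f_\alpha)|\leq Ce^{\kappa N}\sup\{|\hat\alpha(\nu)|:\nu\in\mathfrak h^*_u(r),\ \|\Im\nu\|\geq T\} \]
for all smooth multipliers $\alpha$ supported in the ball of radius $N$. The same holds for $S_t^H$ \cite[Proposition 10.5]{Ar02}.

\item[(G4)] By its recursive definition, $S^H_{\disc,t}(h)$ is a finite linear combination of terms $I^{H'}_{\disc,t}(h')$, where $h'$ is an iterated transfer of $h$. By \cite{Mu89}, $\sum_tI^{H'}_{\disc,t}(h')$ is an absolutely convergent combination of unitary characters. On $\tilde G$ we use absolute convergence only for the cuspidal spectrum, where it is part of the convergence of the coarse spectral expansion \cite[\S6.1]{Li14a}.
\end{description}

\section{The local theorems}\label{sec:local-theorems}
We state the local identities to be proved along with the global ones. We then show that, under an inductive assumption, their failure behaves like a derivation.

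\subsection{Statements}
\begin{definition}
For $L\in\Lev(M)$, an argument $x$ on $M^!$, and a test function or symbol $f$ on $\tilde L$, put
\begin{align}
\label{eqn:IEndo} I^{L,\Endo}_M(x,f)&=\sum_{s\in\Endo_{\mathbf M^!}(L)}i(s)\,S^{L^![s]}_{M^!}\big(x[s],f^{L^![s]}\big),\\
\notag \epsilon^L_M(x,f)&=I^{L,\Endo}_M(x,f)-I^L_M(\Trans x,f).
\end{align}
The datum $\mathbf M^!$ is considered part of $x$.
\end{definition}

\begin{theorem}[Local geometric theorem]\label{thm:local-geom}
Let $v$ be any place, and let $f$ be a test function at $v$ or the symbol $\one_v$. Then $\epsilon_M(\delta,f)=0$ for all $M$, $\mathbf M^!$ and regular $\delta$.
\end{theorem}

\begin{theorem}[Local spectral theorem]\label{thm:local-spec}
At every place, $\epsilon_M(x,f)=0$ for all $M$, all spectral arguments $x$ and all test functions $f$.
\end{theorem}

For $M=G$ these are the definition of transfer and the fundamental lemma. We prove the four theorems together by induction on $n$, keeping $F$ and $V_1$ fixed. The case $n=0$ is trivial. From now on we therefore assume the following.

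\begin{hypothesis}\label{hyp:ind}
Theorems \ref{thm:disc}, \ref{thm:local-geom} and \ref{thm:local-spec} hold for all proper Levi subgroups of $\tilde G$.
\end{hypothesis}

The local identities on $\tilde L$ extend to $\orbI_{\ac}(\tilde L)$, since each distribution depends only on the values of $f$ near finitely many fibers of $H_L$.

\subsection{Descent and splitting}
\begin{lemma}\label{lem:regroup}
Let $\tilde G$ be of metaplectic type.
\begin{enumerate}
\item[(i)] For a function $\Phi$ of an elliptic datum $\mathbf G^!$ and a conjugacy class of Levi subgroups $M^!\subset G^!$,
\[ \sum_{\mathbf G^!}\sum_{M^!}\frac{\iota(\tilde G,G^!)}{|W^{G^!}(M^!)|}\Phi(\mathbf G^!,M^!)=\sum_M\sum_{\mathbf M^!}\frac{\iota(\tilde M,M^!)}{|W(M)|}\sum_{s\in\Endo_{\mathbf M^!}(G)}i(s)\,\Phi(\mathbf G^![s],M^!). \]
\item[(ii)] The pairs $(s,L^!)$ with $s\in\Endo_{\mathbf M^!}(G)$ and $L^!\in\Lev^{G^![s]}(M^!)$ correspond bijectively to the triples
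\[ L\in\Lev(M),\qquad s^L\in\Endo_{\mathbf M^!}(L),\qquad s_L\in\Endo_{\mathbf L^![s^L]}(G). \]
One has $L^!=L^![s^L]$, $G^![s]=G^![s_L]$, $i(s)=i(s^L)i(s_L)$ and $z[s]=z[s^L]z[s_L]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A Levi subgroup of $G^!$ is described by its general linear blocks, its two orthogonal factors, and the way in which the blocks are distributed among the factors of $G^!$. So the pairs $(\mathbf G^!,M^!)$ correspond to triples $(M,\mathbf M^!,s)$ with $s$ taken modulo $W(M)$. The stabilizer of $s$ is $W^{G^![s]}(M^!)$, and the formula follows from the definition of $i(s)$.

(ii) Define $L$ by $\fa_L=\fa_{L^!}$. Then $\hat L^!$ is the centralizer of $s$ in $\tilde L^\vee$, and its connected center is $Z_L$. Take for $s^L$ the class of $s$ modulo $Z_L$, and for $s_L$ the element $s$ itself. Conversely, a triple determines $s$, and $L^![s^L]$ is a Levi subgroup of $G^![s]$. The formulas follow from the definitions.
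\end{proof}

\begin{lemma}\label{lem:splitting}
The distributions $I^\Endo$ satisfy the descent and splitting formulas of \textup{(L1)} with the coefficients $d_M(L_1,L_2)$. In the descent formula, $x^{L_1}$ is to be read as $x[s_1]^{L_1^![s_1]}$, for any $s_1\in\Endo_{\mathbf M^!}(L_1)$.
\end{lemma}
\begin{proof}
Suppose that $d_M(L_1,L_2)\neq0$, and let $s_j\in\Endo_{\mathbf M^!}(L_j)$ for $j=1,2$. The map $Z_M/Z_G\to Z_M/Z_{L_1}\times Z_M/Z_{L_2}$ is an isogeny, say of degree $N$. Each of the $N$ elements $s$ over $(s_1,s_2)$ belongs to $\Endo_{\mathbf M^!}(G)$, because the connected center of its centralizer lies in $Z_{L_1}\cap Z_{L_2}$. The isogeny
\[ Z_M/Z_G\to\prod_{j=1,2}Z(\hat M^!)/Z(\hat L^!_j[s_j]) \]
factors through $\prod_jZ_M/Z_{L_j}$, and also through $Z(\hat M^!)/Z(\hat G^![s])$. By \eqref{eqn:isogeny}, its degree is both $N/(i(s_1)i(s_2))$ and $k^{G^![s]}(L_1^![s_1],L_2^![s_2])/i(s)$. Hence
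\begin{equation}\label{eqn:degree}
\sum_{s\mapsto(s_1,s_2)}\frac{i(s)}{k^{G^![s]}(L_1^![s_1],L_2^![s_2])}=i(s_1)i(s_2).
\end{equation}

Insert the stable splitting formula into \eqref{eqn:IEndo}, and index the two Levi subgroups of $G^![s]$ by $(L_1,s_1)$ and $(L_2,s_2)$, using Lemma \ref{lem:regroup}(ii). By (T2), the $j$-th factor is
\[ S^{L_j^![s_j]}_{M^!}\big(x_j[s_j],(f_{j,L_j})^{L_j^![s_j]}\big), \]
which depends on $s$ only through $s_j$. Now \eqref{eqn:degree} gives the splitting formula. For descent, keep $(L_1,s_1)$ fixed and divide \eqref{eqn:degree} by $i(s_1)$.
\end{proof}

\begin{corollary}\label{cor:Leibniz}
Let $M\neq G$.
\begin{enumerate}
\item[(i)] At each place, $\epsilon_M(x,f)=0$ if $x$ is induced from a proper Levi subgroup of $M^!$. In particular $\epsilon_M(\delta,f)=0$ unless $\delta$ is elliptic in $M^!$.
\item[(ii)] For $x=\prod_vx_v$ and $f=\prod_vf_v$,
\[ \epsilon_M(x,f)=\sum_v\epsilon_M(x_v,f_v)\prod_{v'\neq v}f_{v'}^{M^!}(x_{v'}), \]
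with an integration over the $X_v$ in the spectral case.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) A proper Levi subgroup of $M^!$ comes from some $R\subsetneq M$, as in Lemma \ref{lem:regroup}(i). By (T2) and the two descent formulas, $\epsilon_M(x,f)$ is a combination of terms $\epsilon^L_R$ with $d_R(M,L)\neq0$. These $L$ are proper, so Hypothesis \ref{hyp:ind} applies.

(ii) Iterating the splitting formulas expresses $I_M$ and $I_M^\Endo$ as sums, with the same coefficients, over families $(L_v)$ such that $\fa_M=\bigoplus_v\fa_M^{L_v}$. The terms agree when every $L_v$ is proper. Otherwise one $L_v$ is $G$, the others are $M$, and the coefficient is $1$.
\end{proof}

\section{The two sides of the global trace formula}\label{sec:global}
Under Hypothesis \ref{hyp:ind}, the spectral sides differ only in their discrete parts. For suitable test functions, the geometric sides differ by an explicit sum over regular classes.

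\subsection{The spectral side}\label{sec:spectral-side}
\begin{lemma}\label{lem:r}
Let $c^!$ occur in $S^{M^!}_{\disc}$, and let $c$ be its image. For $L\in\Lev(M)$,
\[ \sum_{s\in\Endo_{\mathbf M^!}(L)}i(s)\,\mathsf s^{L^![s]}_{M^!}(c^!_\lambda)=\mathsf r^L_M(c_\lambda). \]
\end{lemma}
\begin{proof}
Replace the symplectic factors of $M\subset L$ by split odd orthogonal groups of the same rank. This gives groups $M'\subset L'$ with dual groups $\tilde M^\vee\subset\tilde L^\vee$. By the Gindikin--Karpelevich formula \cite[Theorem 7.10]{Gao18}, $\tilde L$ and $L'$ have the same unramified normalizing factors, so $\mathsf r^L_M(c_\lambda)=\mathsf r^{L'}_{M'}(c_\lambda)$.

For $L'$ the identity is \cite[Theorem 5]{Ar99b}. There the sum is over the elliptic $s'\in s^\flat Z(\hat M')/Z(\hat L')$, and the coefficient is the inverse of the degree of $Z(\hat M')/Z(\hat L')\to Z(\hat M^!)/Z(\hat L'[s'])$. Let $N$ be the degree of the isogeny $Z_M/Z_L\to Z(\hat M')/Z(\hat L')$. Each $s'$ has $N$ preimages $s$, and by \eqref{eqn:isogeny} its coefficient is $Ni(s)$. So the two sums agree.
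\end{proof}

\begin{proposition}\label{prop:spectral}
For all $V\supset\Vram$ and all $\nu$, we have $I^\Endo_\nu-I_\nu=I^\Endo_{\disc,\nu}-I_{\disc,\nu}$.
\end{proposition}
\begin{proof}
Let $L\neq G$, and let $\pi$ be a local stable virtual character of $L^!$ with unitary central character. By (T3) it is the sum of a tempered character and of properly induced ones. So $\epsilon_L(\pi,\mu,X,f)=0$ for small generic $\mu$, by (L1) and Corollary \ref{cor:Leibniz}(i). By Corollary \ref{cor:Leibniz}(ii), the same is true over $V$. It is also true for $L=G$.

Write $\pi^!=S^{M^!}_{\disc,\nu,c^!}$. Its central characters are automorphic and unramified outside $V$, so $\pi^![s]=\pi^!$ for all $s$. By (G2) and both parts of Lemma \ref{lem:regroup}, $I_\nu^\Endo(f)$ equals
\[ \sum_{M,\mathbf M^!}\frac{\iota(\tilde M,M^!)}{|W(M)|}\sum_{c^!}\sum_{L\in\Lev(M)}\int\sum_{s\in\Endo_{\mathbf M^!}(L)}i(s)\,\mathsf s^{L^![s]}_{M^!}(c^!_\lambda)\,I^\Endo_L\big(\pi^!_\lambda[s]^{L^![s]},\mu,0,f\big)\,d\lambda. \]
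By the first paragraph and (T2), the last factor is $I_L((\Trans\pi^!)^L_\lambda,\mu,0,f)$, which does not depend on $s$. Summing over $s$ by Lemma \ref{lem:r}, we obtain the expansion (G2) of $I_\nu(f)$ with $I^{M,\Endo}_{\disc,\nu,c}$ in place of $I^M_{\disc,\nu,c}$. For $M\neq G$ these are equal by Hypothesis \ref{hyp:ind}.
\end{proof}

\subsection{The geometric side}
\begin{definition}
A test function $f=\prod_{v\in V}f_v$ is \emph{regular} if $V\supset V_1$ and $f_v$ is supported on regular semisimple elements for at least $n+1$ finite places $v$. We put $f_v=\one_v$ for $v\notin V$.
\end{definition}

\begin{proposition}\label{prop:geometric}
For regular $f$,
\begin{equation}\label{eqn:basic}
\sum_t\big(I^\Endo_{\disc,t}-I_{\disc,t}\big)(f)=\sum_{M\neq G}\frac{\tau(M)}{|W(M)|}\sum_{(\mathbf M^!,\delta)}\sum_v\epsilon_M(\delta,f_v)\prod_{v'\neq v}f_{v'}^{M^!}(\delta).
\end{equation}
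Here $\delta$ runs over the regular elliptic stable classes of $M^!(F)$, and $v,v'$ over all places.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:spectral} and the trace formulas, the left-hand side is $I^\Endo_{\geom}(f)-I_{\geom}(f)$. Split a term of (G1) over the places of $V$. Since $\dim\fa_L\leq n$, each resulting product has at most $n$ weighted factors. So at one of the $n+1$ places the factor is an ordinary invariant or stable distribution, evaluated at a descent of $f_v$ or of its transfer. That function vanishes near every class which is not regular in $G$. Hence only regular classes contribute.

By descent, the sum over $L$ in (G1) is $I_M(\gamma,\dot f)$, where $\dot f=\prod_vf_v$ is taken over all places. By (T4),
\[ I_{\geom}(f)=\sum_M\frac{\tau(M)}{|W(M)|}\sum_{(\mathbf M^!,\delta)}I_M(\Trans\delta,\dot f). \]
On the stable side, apply descent and Lemma \ref{lem:regroup}(i), use $\iota(\tilde M,M^!)\tau(M^!)=\tau(M)$, and replace the rational class $\delta$ by $\delta[s]$. This gives the same formula for $I^\Endo_{\geom}(f)$, with $I_M^\Endo(\delta,\dot f)$ as the summand. Now subtract and use Corollary \ref{cor:Leibniz}(ii).
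\end{proof}

\section{Translation to infinity}\label{sec:translation}
We prove Theorem \ref{thm:local-geom} by descending induction on $M$. In this section and the next, we fix a standard $M\neq G$ and assume that the theorem holds at every place for all Levi subgroups properly containing $M$. The aim here is to isolate one term on the right of \eqref{eqn:basic} and to show that it vanishes. Fix $\mathbf M^!$.

\subsection{An almost periodic family}
Call a sequence \emph{almost periodic} if it has the form $E(k)=\sum_{|\zeta|=1}c(\zeta)\zeta^k$ with $\sum|c(\zeta)|<\infty$. Then $c(\zeta)$ is the mean value of $E(k)\zeta^{-k}$ over $k\geq0$. Consequently
\begin{equation}\label{eqn:AP}
\lim_{k\to+\infty}E(k)=0\quad\Longrightarrow\quad E(0)=0.
\end{equation}

\begin{lemma}\label{lem:family}
Let $w\notin V_1$ be a place with large enough residue field. There exist $\varphi\in\orbI_{\cusp}(\tilde M_w)$ and $a\in A_M(F_w)$, with $H_M(a)$ on no root hyperplane, such that the functions $f_{w,k}=[\varphi_{a^k}]$ have the following properties.
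\begin{enumerate}
\item[(i)] The function $f_{w,0}^{M^!}$ does not vanish identically on the regular elliptic set.
\item[(ii)] For any test function $f^w$ at the other places, $\sum_t(I^\Endo_{\disc,t}-I_{\disc,t})(f^wf_{w,k})$ is almost periodic in $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: the metaplectic factor.} We construct a cusp form $g$ on $\Mp(2m,F_w)$ whose transfer to the orthogonal part of $M^!$ is nonzero. For $m=0$ there is nothing to do. Otherwise let $q$ be the order of the residue field and $T=\mathrm U(1)^m\subset\Sp(2m)$ over $\mathbb F_q$. A character $\vartheta$ of $T(\mathbb F_q)$ in general position gives an irreducible cuspidal character of $\Sp(2m,\mathbb F_q)$, which on regular elements of $T(\mathbb F_q)$ is, up to sign, the sum of the Weyl conjugates of $\vartheta$ \cite{DL76}. This sum is bounded independently of $q$, its mean square on $T(\mathbb F_q)$ is at least $1$, and the singular elements have density $O(1/q)$. So for large $q$ it is nonzero at some regular element $\bar\gamma$.

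Inflate the complex conjugate of the cuspidal character to the hyperspecial subgroup $K$, and extend it anti-genuinely by zero. The result $g$ is a cusp form. Lift $\bar\gamma$ to $\gamma\in K$. By \cite[Proposition 7.1]{Ko86}, every stable conjugate of $\gamma$ in $K$ is $K$-conjugate to $\gamma$. So the orbital integral of $g$ is nonzero at $\gamma$ and zero at the other classes in its stable class. The centralizer of $\gamma$ is a product of $m$ tori of rank one, hence $\gamma$ comes from every elliptic endoscopic group. Thus the transfer of $g$ is nonzero.

\textbf{Step 2: the general linear factors.} Choose cuspidal representatives for all iterated transfers of $g$. Together with $g$, they are nonzero on only finitely many elliptic tempered characters. Let $\Omega$ be the finite set of inertial classes, on general linear groups, that occur in the cuspidal supports of these characters. Choose unitary supercuspidal representations $\rho_j$ of $\GL(n_j,F_w)$ such that the $2l$ inertial classes of the $\rho_j$ and $\rho_j^\vee$ are distinct and lie outside $\Omega$. This is achieved by twisting with sufficiently ramified characters. Let $\varphi_j$ be the cuspidal function with trace $1$ on the unramified twists of $\rho_j$ and trace $0$ on all other discrete series. With $\varpi$ a uniformizer, put
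\[ \varphi=\varphi_1\otimes\dots\otimes\varphi_l\otimes g,\qquad a=(\varpi,\varpi^2,\dots,\varpi^l). \]
Then $f_{w,0}^{M^!}$ is the tensor product of the transfer of $g$ with the symmetrization of $\bigotimes_j\varphi_j$. The latter has trace $1$ on $\bigotimes_j\rho_j$, so (i) holds.

\textbf{Step 3: the effect of translation.} Let $\pi$ be an irreducible representation of $\tilde G_w$, or of an iterated endoscopic group $H(F_w)$. Define $\zeta(\pi)$ as a product over the general linear entries $\sigma$ of its cuspidal support. The factor is $\omega_\sigma(\varpi)^j$ if $\sigma$ is an unramified twist of $\rho_j$, it is $\omega_\sigma(\varpi)^{-j}$ if $\sigma$ is an unramified twist of $\rho_j^\vee$, and it is $1$ otherwise. Replacing $\sigma$ by $\sigma^\vee$ does not change the factor, so $\zeta(\pi)$ is well defined. The Hermitian dual of $\pi$ has invariant $\overline{\zeta(\pi)}{}^{-1}$. Hence $|\zeta(\pi)|=1$ for unitary $\pi$.

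Transfer is computed component by component, and on general linear factors it is the identity up to central signs. So we may choose the iterated transfers $f^H_{w,k}$ with components that are sums of tensor products of the translated $\varphi_j$, or their duals, with the chosen transfers of $g$. By the choice of $\Omega$,
\begin{equation}\label{eqn:zeta}
\Tr\pi(f^H_{w,k})=\zeta(\pi)^k\,\Tr\pi(f^H_{w,0})
\end{equation}
whenever $\pi$ is induced from a twist of an elliptic tempered character. Every irreducible character is a combination of such characters with the same cuspidal support. So \eqref{eqn:zeta} holds for all irreducible $\pi$, and likewise on $\tilde G_w$. By (G4), the endoscopic terms in (ii) and the cuspidal spectrum of $\tilde G$ give almost periodic sequences.

\textbf{Step 4: the other terms of \eqref{eqn:Idisc} vanish.} Suppose that $\Tr\pi_w(f_{w,k})\neq0$. Since $g$ is a cusp form, the general linear entries in the cuspidal support of $\pi_w$ are, up to duality, exactly one twist of each $\rho_j$.

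A term of \eqref{eqn:Idisc} with $L\neq G$ involves only constituents of representations induced from some $\sigma$ with $y\sigma\simeq\sigma$, where $y\neq1$. But $y$ permutes or dualizes the general linear factors of $\sigma_w$, and this changes their inertial supports. So these terms vanish.

Let $\pi$ be residual. By Langlands' criterion for square integrability \cite[I.4.11]{MW94}, it is a subquotient of a representation induced from $\sigma_\lambda$, with $\sigma$ unitary cuspidal on a proper Levi subgroup and $\Re\lambda\neq0$. But $\pi_w$ is Hermitian and our inertial classes are distinct, so each twist of a $\rho_j$ in its cuspidal support is unitary. Then $\sigma_{\lambda,w}$ has unitary central character, which forces $\Re\lambda=0$. So the residual spectrum does not contribute.
\end{proof}

\subsection{Isolating one class}
Let $v_0$ be any place. Choose $w\neq v_0$ as in Lemma \ref{lem:family}, and $n+1$ further finite places $u_0,\dots,u_n$. Call $\delta^0\in M^!(F)$ \emph{good} if it is regular, is elliptic at $u_0,\dots,u_n$, and satisfies $f^{M^!}_{w,0}(\delta^0)\neq0$. By weak approximation for the split group $M^!$, good elements are dense in $M^!(F_{v_0})$.

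\begin{proposition}\label{prop:key}
Let $\delta^0$ be good. Then $\epsilon_M(\delta^0,f_{v_0})=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f_{v_0}$ is a test function with $f_{v_0}^{M^!}(\delta^0)=0$;
\item[(b)] $f_{v_0}=\one_{v_0}$, and $\epsilon_M$ is known to vanish on regular classes for all test functions at all places.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1: the test function.} Take $V\supset V_1\cup\{w,u_0,\dots,u_n\}$, containing $v_0$ in case (a) and not in case (b). Take it so large that $\delta^0$ is integral with regular reduction at every $v\notin V\cup\{v_0\}$. At such places $\one_v^{M^!}(\delta^0)\neq0$ and $\epsilon_M(\delta^0,\one_v)=0$.

At each $u\in\{u_0,\dots,u_n\}$, take $f_u$ supported on regular elements that are conjugate to elliptic elements of $M$. The group $W(M)$ acts freely on the regular elliptic stable classes of $M$. So by (T4) we can arrange that the transfers of $f_{u,M}$ take the value $1$ on the $W(M)$-orbit of $(\mathbf M^!,\delta^0)$, and the value $0$ on all other pairs with the same image in $G$. At $w$ take $f_{w,k}$. At the remaining places of $V\smallsetminus\{v_0\}$ take any $f_v$ with $f_v^{M^!}(\delta^0)\neq0$.

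Let $E(k)$ be the value of \eqref{eqn:basic} for this regular function. It is almost periodic by Lemma \ref{lem:family}. In each term on the right of \eqref{eqn:basic}, the factor at $u_0$ or the factor at $u_1$ is unweighted. So only Levi subgroups containing a conjugate of $M$ contribute, and by the descending induction only $M$ itself does.

\textbf{Step 2: the classes that occur.} Consider a nonzero term, indexed by a place $v$ and by a class $\delta$ in an elliptic endoscopic group of $\tilde M$. The eigenvalues of $\delta$ are units outside $V$. At the places of $V\smallsetminus\{v,w\}$, the class $\delta$ meets a fixed compact set. It is elliptic at $v$ by Corollary \ref{cor:Leibniz}(i). It is also elliptic at $w$, because $f_{w,k,M}$ is cuspidal.

Thus at every place the eigenvalues of the orthogonal components of $\delta$ are bounded, and so are the ratios of eigenvalues within each general linear component. The bounds do not depend on $k$, and equal $1$ outside $V$. The determinants of the general linear components lie in the finitely generated group $\mathfrak o_V^\times$ of $V$-units. After division by a central element with entries in $\mathfrak o_V^\times$, these determinants lie in a fixed finite set. All the eigenvalues are then bounded, which leaves finitely many characteristic polynomials. Therefore
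\[ \delta=z\delta',\qquad z\in A_M(\mathfrak o_V), \]
with $\delta'$ in a finite set independent of $k$.

If $v=w$, or $v\notin V$, or $k=0$, then $H_M(z)$ is bounded at all places but one, hence at all places by the product formula. In these three cases $\delta$ lies in a finite set $\Gamma$ independent of $k$. Multiply $f_{u_0}$ and $f_{u_1}$ by the indicator function of a small neighborhood of the image of $\delta^0$ in the space of characteristic polynomials. The bounds above remain valid. We may thus assume that the only elements of $\Gamma$ that contribute form the $W(M)$-orbit of $(\mathbf M^!,\delta^0)$.

\textbf{Step 3: the limit.} The terms with $v=w$ now vanish for every $k$. In case (a) they contain the factor $f_{v_0}^{M^!}(\delta^0)$, and in case (b) they vanish by assumption.

In the other terms $f_{w,k}$ appears unweighted, so that
\[ H_M(z_w)=k\,yH_M(a)+O(1) \]
for some $y\in W(M)$. For large $k$ this excludes $\delta\in\Gamma$, hence $v\in V\smallsetminus\{w\}$. By the product formula $H_M(z_v)=-k\,yH_M(a)+O(1)$, while $H_M(z)$ is bounded at the remaining places. By Dirichlet's unit theorem, the number of such $z$ is bounded independently of $k$.

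The unweighted factors of these terms are bounded. Indeed, $\delta'$ lies in a finite set, $z$ is a unit outside $V$, and $f_{w,k,M}$ is a sum of $|W(M)|$ translates of fixed functions. Since $H_M(a)$ lies on no root hyperplane, the Weyl discriminants of $z\delta'$ in $G$ and in the groups $G^![s]$ satisfy $\log|D|_v=O(k)$. So (L2) gives $\epsilon_M(\delta,f_v)=O(k^{p-N})$ for every $N$. We conclude that $E(k)\to0$.

By \eqref{eqn:AP}, Step 2 and invariance under $W(M)$,
\[ 0=E(0)=\tau(M)\sum_v\epsilon_M(\delta^0,f_v)\prod_{v'\neq v}f_{v'}^{M^!}(\delta^0). \]
In both cases the terms with $v\neq v_0$ vanish, and the product over $v'\neq v_0$ does not.
\end{proof}

\begin{corollary}\label{cor:e}
At every place there is a continuous function $e$ on the regular classes of $M^!$ such that
\[ \epsilon_M(\delta,f)=e(\delta)f^{M^!}(\delta) \]
for all test functions $f$.
\end{corollary}
\begin{proof}
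For good $\delta$, Proposition \ref{prop:key}(a) says that the linear form $\epsilon_M(\delta,\cdot)$ vanishes on the kernel of $f\mapsto f^{M^!}(\delta)$. Hence
\[ \epsilon_M(\delta,f)\,h^{M^!}(\delta)=\epsilon_M(\delta,h)\,f^{M^!}(\delta) \]
for all test functions $f,h$. By continuity this holds for all regular $\delta$. Near a given $\delta$, choose $h$ with $h^{M^!}\neq0$ and divide.
\end{proof}

\section{Proof of the local geometric theorem}\label{sec:LTF}
It remains to show that the functions $e$, for the various $\mathbf M^!$, are zero. We work at a fixed place. A symmetry shows that $e$ is real, and the local trace formula shows that its real part vanishes.

\begin{lemma}\label{lem:real}
The function $e$ is real-valued.
\end{lemma}
\begin{proof}
Let $g$ be the similitude acting by $1$ and $-1$ on the two Lagrangians given by the symplectic basis. It centralizes the general linear factors of $M$ and preserves each stable class of $M$. The covering and its Weil representations are functorial in the pair $(W,\psi\circ\langle\cdot|\cdot\rangle)$. Complex conjugation carries them to the objects attached to $\bar\psi$, and $g$ carries those back. We obtain an automorphism $\varsigma$ of $\tilde G$ which lifts conjugation by $g$, inverts $\mu_8$, and conjugates the characters of the even and odd Weil representations; cf.\ \cite[p.~36]{MVW87}.

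The transfer factor is a product of phases of these characters and of a sign that depends only on the stable classes \cite[\S5.3]{Li11}. Hence $\Delta(\delta,\varsigma\gamma)=\overline{\Delta(\delta,\gamma)}$. The function $f^*=\overline{f\circ\varsigma}$ is anti-genuine, and its transfers are the complex conjugates of those of $f$.

Weighted orbital integrals, intertwining operators and $\mu$-functions are compatible with automorphisms and with complex conjugation. So $I_M(\gamma,f^*)=\overline{I_M(\varsigma\gamma,f)}$. The distributions $S^H_M(\delta,\cdot)$ commute with complex conjugation by their recursive definition, in which the transfer factors are signs \cite{Wa10}. Therefore $\epsilon_M(\delta,f^*)=\overline{\epsilon_M(\delta,f)}$, and $e=\bar e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local-geom}]
By (T4), we may regard $\epsilon_L(\cdot,f)$ as a function $\epsilon_L(f)$ on the regular elliptic classes of $\tilde L$. It is square integrable by (L2). Take the sum of the stable local trace formulas for $(f_1^{G^!},f_2^{G^!})$ with coefficients $\iota(\tilde G,G^!)$, and subtract the formula (L3) for $(f_1,f_2)$. We argue as in Proposition \ref{prop:geometric}, with two copies of the local field in place of the set of all places. By Lemma \ref{lem:regroup}(i), \eqref{eqn:degree}, (T4) and Hypothesis \ref{hyp:ind}, the difference is
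\begin{equation}\label{eqn:LTF}
\sum_{L\neq G}\frac{(-1)^{\dim\fa_L}}{|W(L)|}\Big(\langle\epsilon_L(f_1),f_{2,L}\rangle+\langle f_{1,L},\epsilon_L(f_2)\rangle\Big).
\end{equation}
By (L3) and (T3), for fixed $f_1$ this is a finite combination of tempered characters of $\tilde G$ evaluated at $f_2$.

Take $f_1=[\varphi']$ and $f_2=[\varphi_{a^k}]$, where $\varphi,\varphi'\in\orbI_{\cusp}(\tilde M)$ are arbitrary and $a\in A_M$ has $H_M(a)\neq0$. Then \eqref{eqn:LTF} is almost periodic in $k$, since tempered characters of $\tilde M$ have unitary central characters. Only $L=M$ contributes: the $f_{j,L}$ vanish unless $L$ contains a conjugate of $M$, and $\epsilon_L=0$ for larger $L$. By Corollary \ref{cor:e} and Lemma \ref{lem:real}, \eqref{eqn:LTF} equals
\[ \pm2\,\langle\epsilon_M(f_1),\varphi_{a^k}\rangle . \]
This vanishes for large $k$, because $H_M$ is bounded on the support of $\epsilon_M(f_1)$ by Corollary \ref{cor:e}. By \eqref{eqn:AP} it vanishes for $k=0$.

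Cuspidal functions are dense in the $L^2$-space of the elliptic set. Indeed, every smooth function with compact support in the regular elliptic set is cuspidal, and at an Archimedean place it is a limit of $K$-finite cuspidal functions. Hence $\epsilon_M(f_1)=0$, that is, $e\cdot[\varphi']^{M^!}=0$ for all $\varphi'$. By the same density, $e=0$ on the elliptic set. Together with Corollary \ref{cor:Leibniz}(i), this proves the theorem for test functions, at every place.

Proposition \ref{prop:key}(b) now applies. It gives $\epsilon_M(\delta,\one_v)=0$ on a dense set of regular $\delta$, hence for all of them. This completes the descending induction on $M$.
\end{proof}

\section{Proof of the local spectral theorem}\label{sec:local-spectral}
We work at a fixed place. The functions $\phi_M(f)$ need not match the functions $\theta^H_M$ of (L4). We absorb the discrepancy into correction terms on the Levi subgroups, and Theorem \ref{thm:local-geom} shows that these have compact support.

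A \emph{family} on $L$ is a collection $h=(h^{L^!})$ of elements of $S\orbI_{\ac}(L^!)$, one for each elliptic datum $\mathbf L^!$. It is \emph{compact} if all its members lie in $S\orbI(L^!)$. An element of $\orbI_{\ac}(\tilde L)$ gives a family by transfer, and \eqref{eqn:IEndo} defines $I_M^{L,\Endo}(x,h)$ for any family. For a compact family $h$ on $L\supset M$, define a family on $M$ and a distribution by
\begin{align*}
\theta^{L,\Endo}_M(h)^{M^!}(\delta)&=\sum_{s\in\Endo_{\mathbf M^!}(L)}i(s)\,\theta^{L^![s]}_{M^!}\big(h^{L^![s]}\big)(\delta[s]),\\
C^{L,\Endo}_M(x,h)&=\sum_{s\in\Endo_{\mathbf M^!}(L)}i(s)\,C^{L^![s]}_{M^!}\big(x[s],h^{L^![s]}\big).
\end{align*}
For $L=M$ these are $h$ and $h^{M^!}(x)$, and they make sense for any family. Expanding $C^{L^![s]}_{M^!}$ and applying Lemma \ref{lem:regroup}(ii), we get
\begin{equation}\label{eqn:C}
C^{L,\Endo}_M(x,h)=\sum_{M\subset R\subset L}I^{R,\Endo}_M\big(x,\theta^{L,\Endo}_R(h)\big).
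\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local-spec}]
Fix $f$. We construct compact families $h_M$, for all semistandard $M$, such that $h_G=f$ and
\begin{equation}\label{eqn:triangular}
\phi_M(f)=\sum_{L\in\Lev(M)}\theta^{L,\Endo}_M(h_L).
\end{equation}
Suppose that this has been done for all $L\supsetneq M$. Then \eqref{eqn:triangular} defines a family $h_M$. For any argument $x$ on $M^!$, equations \eqref{eqn:C} and \eqref{eqn:triangular} give the first equality in
\begin{equation}\label{eqn:CJ}
\sum_{L\in\Lev(M)}C^{L,\Endo}_M(x,h_L)=\sum_{R\in\Lev(M)}I^{R,\Endo}_M(x,\phi_R(f))=J_M(\Trans x,f)+\epsilon_M(x,f),
\end{equation}
and Hypothesis \ref{hyp:ind} and \eqref{eqn:JI} give the second.

Take for $x$ a regular class $\delta$. Then $\epsilon_M(\delta,f)=0$ by Theorem \ref{thm:local-geom}. The term $J_M$ and the terms with $L\neq M$ vanish when $H_M(\delta)$ is large, by (L4). So does the remaining term $h_M^{M^!}(\delta)$. Hence $h_M$ is compact, and the construction continues.

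Now take $x=(\pi,\mu,X)$ with $\pi$ tempered and $M\neq G$. By \eqref{eqn:CJ} and (L4), $\epsilon_M(x,f)$ has the form \eqref{eqn:contour} for a single meromorphic function $\mathsf m$. For small $\mu$ it vanishes for all $X$, by (L1). Fourier inversion shows that $\mathsf m$ vanishes on the contour $\Re\lambda=\mu$, hence identically. So $\epsilon_M(x,f)=0$ for every generic $\mu$.

Twisting $\pi$ by a real parameter amounts to shifting $\mu$, up to a nonzero factor. Thus the theorem holds for all twists of tempered characters. By (T3) and Corollary \ref{cor:Leibniz}(i), it holds in general.
\end{proof}

\section{End of stabilization}\label{sec:end}
We now know that the right-hand side of \eqref{eqn:basic} vanishes. It remains to remove the regularity condition on $f$.

\subsection{Regular functions detect unramified representations}
Let $u\notin\Vram$. Let $T$ be the diagonal torus and $J\subset K_u$ a standard Iwahori subgroup, with idempotent $e_J$. For integers $\lambda_1>\dots>\lambda_n>0$, let $h_\lambda$ be the anti-genuine function that acts on genuine representations as $e_J\,\varpi^\lambda\,e_J$. The eigenvalues of an element of $J\varpi^\lambda J$ have the distinct valuations $\pm\lambda_j$, so $h_\lambda$ has regular support.

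\begin{lemma}\label{lem:detect}
Let $\rho$ be a genuine virtual character of $\tilde G_u$. If $\rho(h_\lambda)=0$ for all $\lambda$, then no $K_u$-spherical representation occurs in $\rho$.
\end{lemma}
\begin{proof}
Let $B\supset T$ be the Borel subgroup whose unipotent radical is contracted by the $\varpi^\lambda$. For an unramified character $\chi$ of $T$, let $m(\chi,\pi)$ be its multiplicity in the normalized Jacquet module of $\pi$ along $B$. By Jacquet's lemma, $\pi^J$ maps onto the $T(\mathfrak o_u)$-invariants of the Jacquet module. This map intertwines $h_\lambda$ with $\varpi^\lambda$, and $h_\lambda$ is nilpotent on its kernel. Thus, as in \cite{Ca77},
\[ \Tr\pi(h_\lambda)=\delta_B^{1/2}(\varpi^\lambda)\sum_\chi m(\chi,\pi)\chi(\varpi^\lambda). \]
The $\lambda$ form a semigroup that generates $\mathbb Z^n$. By linear independence of characters, $m(\chi,\rho)=0$ for all $\chi$.

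Take $\chi$ with antidominant real part. Let $P=LU\supset B$ be the parabolic subgroup whose Levi factor centralizes $\Re\chi$, and let $\sigma$ be the principal series of $\tilde L$ attached to $\chi$. It is a twist of a unitary principal series, hence irreducible; for the metaplectic factor see \cite{HM10}. The image $\pi_\chi$ of the intertwining operator from $\mathrm{Ind}_{\bar P}\,\sigma$ to $\mathrm{Ind}_P\,\sigma$ is the Langlands quotient \cite{BJ13}. It is spherical, since the Gindikin--Karpelevich factor is nonzero in this range. Every spherical irreducible representation is therefore some $\pi_\chi$.

By Frobenius reciprocity, the Jacquet module of $\pi_\chi$ contains the characters $y\chi$, counted with multiplicity, as $y$ runs over the Weyl group of $L$. These exhaust the exponents of the full principal series with real part $\Re\chi$. Any irreducible $\pi$ with $m(\chi,\pi)>0$ is a constituent of that principal series. So $m(\chi,\pi)>0$ if and only if $\pi=\pi_\chi$, and $\pi_\chi$ does not occur in $\rho$.
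\end{proof}

\subsection{Proof of the global theorems}
\begin{proof}[Proof of Theorems \ref{thm:spec} and \ref{thm:disc}]
Put $\Lambda_\nu=I^\Endo_{\disc,\nu}-I_{\disc,\nu}$. By (T1), (T3) and (G2), it comes from a formal combination of irreducible characters of the adelic group $\tilde G$, with finitely many of each level. In particular it is compatible with enlarging $V$. For regular $f$, Proposition \ref{prop:geometric} and Theorem \ref{thm:local-geom} give
\begin{equation}\label{eqn:total}
\sum_t\sum_{\|\Im\nu\|=t}\Lambda_\nu(f)=0.
\end{equation}

We separate the infinitesimal characters in the usual way \cite[II.15]{AC89}. Given $\nu_0\in\mathfrak h^*_u(r)$, there is a multiplier $\alpha$, supported in a ball of some radius $N$, such that $0\leq\hat\alpha\leq1$ on $\mathfrak h_u^*(r)$, with value $1$ exactly on the Weyl orbit of $\nu_0$. Choose $T\geq\|\Im\nu_0\|$ such that $\hat\alpha\leq e^{-2\kappa N}$ when $\|\Im\nu\|\geq T$. Multipliers do not affect the finite places, so \eqref{eqn:total} holds for $f$ modified by the $k$-th convolution power of $\alpha$. The terms with $t>T$ contribute $O(e^{-k\kappa N})$, by (G3) and Proposition \ref{prop:spectral}. The other terms form a finite sum, which tends to $\Lambda_{\nu_0}(f)$. Hence $\Lambda_\nu(f)=0$ for all $\nu$ and all regular $f$.

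Now let $f$ be any test function on $\tilde G_V$. We may assume that $V\supset V_1$ and, by linearity and continuity, that $f$ is a product. Choose places $u_0,\dots,u_n$ outside $V$. For all $\lambda^{(0)},\dots,\lambda^{(n)}$ we have
\[ \Lambda_\nu\big(f\otimes h_{\lambda^{(0)}}\otimes\dots\otimes h_{\lambda^{(n)}}\big)=0, \]
since this function is regular. All these functions have the same level, so only finitely many representations are involved. Applying Lemma \ref{lem:detect} at $u_0,\dots,u_n$ in turn, we may replace each $h_{\lambda^{(j)}}$ by the unit. Thus $\Lambda_\nu(f)=0$.

As $V$ is arbitrary, we may insert spherical functions outside a given $V$. For fixed $\nu$ and $f$ only finitely many $c$ occur, and linear independence of the characters of the spherical Hecke algebra separates them. This proves Theorem \ref{thm:disc}. Theorem \ref{thm:spec} follows from Proposition \ref{prop:spectral}, and the induction on $n$ is complete.
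\end{proof}

\begin{remark}
By the trace formulas, Theorem \ref{thm:spec} gives $I_{\geom}(f)=I^\Endo_{\geom}(f)$ for every $f$, singular classes included. Moreover, \eqref{eqn:LTF} vanishes for all $f_1,f_2$ by Theorem \ref{thm:local-geom}, which recovers the stabilization of the local trace formula in \cite{Li21}.
\end{remark}

\begin{thebibliography}{MVW87}\small
\bibitem[AC89]{AC89} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.
\bibitem[Ar88]{Ar88} J. Arthur, The invariant trace formula I, II, \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem[Ar94]{Ar94} J. Arthur, On the Fourier transforms of weighted orbital integrals, \emph{J. reine angew. Math.} 452 (1994).
\bibitem[Ar96]{Ar96} J. Arthur, On local character relations, \emph{Selecta Math.} 2 (1996).
\bibitem[Ar99a]{Ar99a} J. Arthur, On the transfer of distributions: weighted orbital integrals, \emph{Duke Math. J.} 99 (1999).
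\bibitem[Ar99b]{Ar99b} J. Arthur, Endoscopic $L$-functions and a combinatorial identity, \emph{Canad. J. Math.} 51 (1999).
\bibitem[Ar02]{Ar02} J. Arthur, A stable trace formula I, \emph{J. Inst. Math. Jussieu} 1 (2002).
\bibitem[Ar03]{Ar03} J. Arthur, A stable trace formula III, \emph{Ann. of Math.} 158 (2003).
\bibitem[BJ13]{BJ13} D. Ban and C. Jantzen, The Langlands quotient theorem for finite central extensions of $p$-adic groups, \emph{Glas. Mat.} 48 (2013).
\bibitem[Ca77]{Ca77} W. Casselman, Characters and Jacquet modules, \emph{Math. Ann.} 230 (1977).
\bibitem[CL12]{CL12} P.-H. Chaudouard and G. Laumon, Le lemme fondamental pondéré II, \emph{Ann. of Math.} 176 (2012).
\bibitem[DL76]{DL76} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976).
\bibitem[FK86]{FK86} Y. Flicker and D. Kazhdan, Metaplectic correspondence, \emph{Publ. Math. IHÉS} 64 (1986).
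\bibitem[Fl88]{Fl88} Y. Flicker, Regular trace formula and base change lifting, \emph{Amer. J. Math.} 110 (1988).
\bibitem[Gao18]{Gao18} F. Gao, The Langlands--Shahidi $L$-functions for Brylinski--Deligne extensions, \emph{Amer. J. Math.} 140 (2018).
\bibitem[HD26]{HD26} C. Halleck-Dubé, The weighted fundamental lemma for non-split groups, arXiv:2611.26750.
\bibitem[HM10]{HM10} M. Hanzer and I. Mati\'c, Irreducibility of the unitary principal series of $p$-adic $\widetilde{Sp(n)}$, \emph{Manuscripta Math.} 132 (2010).
\bibitem[JL70]{JL70} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, 1970.
\bibitem[Ko86]{Ko86} R. Kottwitz, Stable trace formula: elliptic singular terms, \emph{Math. Ann.} 275 (1986).
\bibitem[Lab95]{Lab95} J.-P. Labesse, Noninvariant base change identities, \emph{Mém. Soc. Math. France} 61 (1995).
\bibitem[Li11]{Li11} W.-W. Li, Transfert d'intégrales orbitales pour le groupe métaplectique, \emph{Compos. Math.} 147 (2011).
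\bibitem[Li12a]{Li12a} W.-W. Li, Le lemme fondamental pondéré pour le groupe métaplectique, \emph{Canad. J. Math.} 64 (2012).
\bibitem[Li12b]{Li12b} W.-W. Li, La formule des traces pour les revêtements de groupes réductifs connexes II, \emph{Ann. Sci. Éc. Norm. Supér.} 45 (2012).
\bibitem[Li14a]{Li14a} W.-W. Li, La formule des traces pour les revêtements de groupes réductifs connexes I, \emph{J. reine angew. Math.} 686 (2014).
\bibitem[Li14b]{Li14b} W.-W. Li, La formule des traces pour les revêtements de groupes réductifs connexes IV, \emph{Ann. Inst. Fourier} 64 (2014).
\bibitem[Li15]{Li15} W.-W. Li, La formule des traces stable pour le groupe métaplectique: les termes elliptiques, \emph{Invent. Math.} 202 (2015).
\bibitem[Li19]{Li19} W.-W. Li, Spectral transfer for metaplectic groups I, \emph{J. Inst. Math. Jussieu} 18 (2019).
\bibitem[Li21]{Li21} W.-W. Li, Stabilization of the trace formula for metaplectic groups, arXiv preprint, September 2021.
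\bibitem[Luo18]{Luo18} C. Luo, Spherical fundamental lemma for metaplectic groups, \emph{Canad. J. Math.} 70 (2018).
\bibitem[MVW87]{MVW87} C. M\oe glin, M.-F. Vignéras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, 1987.
\bibitem[MW94]{MW94} C. M\oe glin and J.-L. Waldspurger, \emph{Décomposition spectrale et séries d'Eisenstein}, Progr. Math. 113, 1994.
\bibitem[MW16]{MW16} C. M\oe glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, 2016.
\bibitem[Mu89]{Mu89} W. Müller, The trace class conjecture in the theory of automorphic forms, \emph{Ann. of Math.} 130 (1989).
\bibitem[Wa10]{Wa10} J.-L. Waldspurger, Les facteurs de transfert pour les groupes classiques: un formulaire, \emph{Manuscripta Math.} 133 (2010).
\end{thebibliography}

\end{document}
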